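# Modular towers of curves over finite fields of non-square order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of rational points on towers of curves that are obtained by adding level structure to a family of abelian varieties or of shtukas over a field with $q=p^f$ elements. If the family has rank $r$, the limiting ratio of the number of points to the genus is at most $4r\,p^{\lfloor f/2\rfloor}$. For Drinfeld modules there is such a bound which is independent of the rank. Hence, for $f$ odd and $p$ large, these towers fall short of the Drinfeld–Vlăduţ bound by a factor of order $\sqrt p$. The proof compares the expansions of the Taylor isomorphism along the diagonal and along the graph of Frobenius.

## 1. Introduction

This paper concerns the reach of the modular method for constructing curves with many points. We

- bound the number of rational points of a curve at which an $F$-isocrystal or a shtuka has scalar Frobenius, and
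- deduce that modular towers of bounded rank over $\mathbb F_{p^f}$ cannot improve on the order of magnitude $p^{\lfloor f/2\rfloor}$.

Let $q=p^f$ and $m=\lfloor f/2\rfloor$. Ihara's constant $A(q)$ is the limit superior of $\#C(\mathbb F_q)/g(C)$ as the genus tends to infinity. Drinfeld and Vlăduţ [DV] proved that $A(q)\le \sqrt q-1$. For $f$ even, equality is attained by modular curves and Shimura curves [I2], [TVZ]. For $f$ odd, much less is known. Zink [Z] used Shimura surfaces to show that $A(p^3)\ge 2(p^2-1)/(p+2)$. For all $f=2m+1\ge3$, Bassa, Beelen, Garcia and Stichtenoth [BBGS] used Drinfeld modules of rank $f$ to show that
$$A(q)\ge 2\Big(\frac1{p^m-1}+\frac1{p^{m+1}-1}\Big)^{-1}.\tag{1.1}$$
For $f=1$, Serre's bound $A(p)\gg\log p$ comes from class field towers [Se].

Thus, for odd $f$, the modular constructions miss a factor of order $\sqrt p$. There are many other curves in Shimura varieties and in moduli spaces of shtukas, and the question is whether a better choice would recover this factor. We prove that it would not, as long as the rank stays bounded.

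To state this precisely, let $C$ be a curve of genus $g$ over $\mathbb F_q$, let $D$ be a finite set of closed points, and let $U=C\setminus D$. We consider representations $\rho:\pi_1(U)\to \mathrm{GL}_r(E_\lambda)$ of two kinds.

**(A)** $E$ is a number field acting, up to isogeny, on an abelian scheme $\mathcal A/U$ which has bad semistable reduction at the points of $D$. The place $\lambda$ of $E$ is finite and prime to $p$, and $\rho$ is the $\lambda$-adic Tate module. Here $r=2\dim\mathcal A/[E:\mathbb Q]$.

**(S)** $E$ is the function field of a curve $X/\mathbb F_q$, and $\mathcal M$ is a vector bundle of rank $r$ on $C\times X$. We are given an isomorphism $\varphi:(\mathrm{Frob}_q\times 1)^*\mathcal M\to\mathcal M$ over $U\times X^\circ$, where $X^\circ\subset X$ is open and dense, and $\rho$ is its Tate module at a closed point $\lambda\in X^\circ$.

Case (S) covers Drinfeld modules, Anderson motives and shtukas whose characteristic, or legs, are constant along $U$.

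Let $\Gamma$ be the image of $\pi_1(U)$ in $\mathrm{PGL}_r(E_\lambda)$. We require that the points of $D$ be true cusps, in the sense that their inertia groups in $\Gamma$ are infinite. In case (A) this is automatic. A decreasing sequence of open normal subgroups of $\Gamma$ with trivial intersection defines covers $C_i\to C$. If the $C_i$ are geometrically connected and $g(C_i)\to\infty$, we call $C_\bullet$ a *modular tower of rank $r$*. Its *limit* is
$$\alpha(C_\bullet)=\lim_i\ \#C_i(\mathbb F_q)/g(C_i).$$

**Theorem 1.1.** *Let $C_\bullet$ be a modular tower of rank $r$ over $\mathbb F_q$.*

*(i) In case* (A), $\alpha(C_\bullet)\le 2r\,p^{m}$.

*(ii) In case* (S), $\alpha(C_\bullet)\le 4r\,p^{m}$.

*(iii) If the tower comes from a family of Drinfeld modules, of any rank, then $\alpha(C_\bullet)\le 4(f+1)\,p^{m}$.*

No restriction is placed on the genus, on the degree of $E$, or on the ramification of $E$ at $p$.

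**Corollary 1.2.** *Let $f$ be odd. No modular tower of rank $r$ attains the Drinfeld–Vlăduţ bound if $p>(4r+1)^2$. No tower coming from Drinfeld modules attains it if $p>(4f+5)^2$. Over a prime field, the limits of these two kinds of towers are at most $4r$ and $8$ respectively.*

The points that split completely in a modular tower are those with scalar Frobenius. Accordingly, part (i) is a consequence of the following statement.

**Theorem 1.3.** *Let $M$ be a logarithmic $F$-isocrystal of rank $r$ on $(C,D)$, with coefficients in a finite extension of $\mathbb Q_q$. Suppose that $M$ fails to be isoclinic at some closed point of $U$. Let $S\subset U(\mathbb F_q)$ be the set of points at which Frobenius is a scalar. If $S\neq\emptyset$, then*
$$|S|\le r\,p^{m}\,(2g-2+\deg D).$$

The idea of the proof is as follows. On $C\times C$, the two pullbacks of $M$ are identified near the diagonal by the Taylor isomorphism. They are also identified near the graph of Frobenius. At a point of $S$ the two identifications agree up to a scalar. Neither is bounded. After we discard all terms below a given size, they vanish to finite orders $n$ and $n'$ along the two curves. Counting the zeros of the two leading terms gives
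$$|S|\le (2g-2+\deg D)\cdot\min\big(n/n',\ qn'/n\big)+o(1).$$
A priori the minimum could be as large as $\sqrt q$. But we show that each of $n$ and $n'$ lies within a factor $r$ of a power of $p$. This rounds the exponent $f/2$ down to an integer.

To our knowledge, the only upper bound previously available for modular towers in this generality was that of [DV]. Lenstra [L] proved an obstruction over prime fields for one class of Kummer towers, and Bassa and Ritzenthaler [BR] constructed good recursive towers over prime fields. The modularity of many explicit towers was found by Elkies [E1], [E2].

Several of our ingredients have precedents. Gluing Frobenius correspondences at special points is the basis of Ihara's congruence relations [I1]. Counting zeros of high order at rational points is the method of Stepanov, Bombieri [B] and Stöhr–Voloch [SV]. Proposition 3.1 is akin to the $p$-adic criterion for orders in [SV] and to the estimates of Dwork and Robba [DR], and its proof adapts the saturation argument of Gérard and Levelt [GL].

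Two questions are left open.

- Our theorem does not bound $A(q)$ itself, and (i) and (ii) improve on [DV] only when $r$ is small compared with $\sqrt p$. We do not know whether the factor $r$ is necessary.
- One would like to treat every $\ell$-adic analytic tower by means of Abe's companions [Ab]. This would require the crystalline Frobenius to be semisimple at the split points, which is not known in general.

The paper has three parts. Part I sets up a class of Frobenius modules that covers both kinds of coefficients, and locates the orders at which their Taylor coefficients grow. Part II proves the basic inequality. Part III applies it to towers and compares the result with the known examples.

*Notation and conventions.* Curves are smooth, projective and geometrically connected. The absolute value of a matrix is the maximum of the absolute values of its entries.

# Part I: Frobenius modules

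## 2. Definitions

**2.1.** Let $O$ be a complete discrete valuation ring, of characteristic $0$ or $p$. Denote its uniformizer by $\pi$, its fraction field by $L$, and its residue field by $k$. We assume that $k$ is finite and contains $\mathbb F_q$. Let $\mathcal C$ be a smooth projective lift of $C_k$ to $O$. Let $F:C_k\to C_k$ be the base change of the $q$-Frobenius of $C$.

Let $O_K$ be the $\pi$-adic completion of the local ring of $\mathcal C$ at the generic point of $C_k$. It is a discrete valuation ring with uniformizer $\pi$. We write $K$ for its fraction field and $|\ |$ for the absolute value.

For a closed point $z$ of $C$, let $O_z\subset O_K$ be the $\pi$-adic completion of the semilocal ring of $\mathcal C$ at the points above $z$. Then $O_z\cap\pi O_K=\pi O_z$. A *coordinate at $z$* is an element $s\in O_z$ that lifts a uniformizer of $C$ at $z$. It defines Taylor operators $\partial^{[j]}$ by
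$$h(s+u)=\sum_j \partial^{[j]}h\cdot u^j ,$$
and these preserve $O_z$ and $O_K$.

We fix a non-empty affine open $V\subset C$ and an $O$-linear lift $\sigma$ of $F$ to the formal completion $\mathcal V$ of $\mathcal C$ along $V_k$. Then $\sigma$ acts isometrically on $K$ and preserves $O_z$ for $z\in V$.

**2.2.** Let $\mathcal M$ be a vector bundle of rank $r$ on $\mathcal C$, and let $M=\mathcal M|_{\mathcal V}[1/\pi]$. A *stratification* of $M$ is an isomorphism between its two pullbacks to the formal neighborhood of the diagonal which satisfies the cocycle condition. In characteristic $0$ this is the same as a connection.

Given a coordinate $s$, a stratification amounts to operators $\nabla^{[j]}$, with $\nabla^{[0]}=1$, such that
$$\nabla^{[j]}(hv)=\sum_{i}\partial^{[i]}h\cdot\nabla^{[j-i]}v,\qquad \nabla^{[i]}\nabla^{[j]}=\tbinom{i+j}{i}\nabla^{[i+j]}.\tag{2.1}$$
For a local basis $e=(e_1,\dots,e_r)$ of $\mathcal M$, write $\nabla^{[j]}e=e\,G_j$ and
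$$\varepsilon(s,t)=\sum_j G_j(s)(t-s)^j .$$
The cocycle condition reads $\varepsilon(s,t)\varepsilon(t,t')=\varepsilon(s,t')$.

If $e$ is replaced by $eP$ with $P\in \mathrm{GL}_r(O_K)$, then $\varepsilon$ is replaced by $P(s)^{-1}\varepsilon P(t)$. Hence, if we also pass to another coordinate $s'$, the new matrices are
$$G'_j=\Big(\frac{ds}{ds'}\Big)^jP^{-1}G_jP+\sum_{i<j}P^{-1}G_iQ_{ij},\qquad Q_{ij}\in M_r(O_K).\tag{2.2}$$

**Definition 2.1.** A *Frobenius module* consists of $\mathcal M$, a stratification of $M$, a horizontal isomorphism $\varphi:\sigma^*M\to M$, and real numbers $\delta_z\ge0$ for the points $z\notin V$. These are subject to two conditions.

(a) For every $\eta\in(0,1)$, we have $|G_j|\,\eta^j\to0$.

(b) For each $z\notin V$ there are a coordinate $s$ at $z$, a basis of $\mathcal M$ at $z$, and a constant $c_z$ such that $s^\nu G_j\in M_r(O_z[1/\pi])$ whenever $\nu\ge\delta_zj+c_z$.

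We put
$$\chi=2g-2+\sum_{z\notin V}\delta_z\deg z .$$

Write $\varphi(e)=e\,\Phi$. Horizontality means that
$$\Phi(s)\,\varepsilon(\sigma(s),\sigma(t))=\varepsilon(s,t)\,\Phi(t).\tag{2.3}$$
The matrix of $\varphi^n$ is $\Phi_n=\Phi\,\sigma(\Phi)\cdots\sigma^{n-1}(\Phi)$. We call the module *bounded* if $\sup_n|\Phi_n|\,|\Phi_n^{-1}|<\infty$.

**2.3.** Let $x\in V(\mathbb F_q)$. The complete local ring of $\mathcal C$ at $x$ is $O[[s]]$, and $\sigma(s)\equiv s^q \bmod \pi$. By Hensel's lemma, $\sigma$ has a unique fixed point in $\pi O$. We always choose the coordinate at $x$ to vanish at this point, so that $\sigma(s)\in sO[[s]]$.

The *Frobenius at $x$* is then $\Phi(0)$. We call $x$ a *scalar point* if $\Phi(0)$ is a scalar $a_x\in L^\times$.

The absolute value $|a_x|$ does not depend on the scalar point $x$. Indeed, $\det\Phi$ is a unit of $O_x[1/\pi]$, hence a power of $\pi$ times a unit of $O_x$. Therefore $|a_x|^r=|\det\Phi|$.

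## 3. The jumps of the Taylor coefficients

Let $\Lambda_n\subset M_K$ be the $O_K$-lattice spanned by the vectors $\nabla^{[j]}e_l$ with $j\le n$. By (2.2), it does not depend on the coordinate or on the basis. By (2.1),
$$\nabla^{[b]}\Lambda_n\subset\Lambda_{n+b}.\tag{3.1}$$
We call an integer $n\ge1$ a *jump* if $\Lambda_n\ne\Lambda_{n-1}$.

**Proposition 3.1.** *(i) Put $w=r$. Every jump $n$ satisfies $p^h\le n<w\,p^h$ for some $h\ge0$.*

*(ii) Suppose that $O$ has characteristic $p$, that $\mathcal C=C\times\operatorname{Spec}O$, and that $\sigma=\mathrm{Frob}_q\times1$. Suppose further that $\Phi^{-1}\in M_r(O_K)$ and $|\det\Phi^{-1}|=|\pi|^d$. Then the same conclusion holds with $w=d+1$.*

*Proof.* There is nothing to prove if $w\ge p$, so assume $w<p$. Fix $h$. We must show that $\Lambda_{wp^h-1}=\Lambda_{p^{h+1}-1}$.

Call an $O_K$-submodule of $M_K$ *stable* if it is preserved by $\nabla^{[b]}$ for all $b\le p^h$. For $b<p^{h+1}$, the operator $\nabla^{[b]}$ is a $p$-adic unit times a monomial in $\nabla^{[1]},\nabla^{[p]},\dots,\nabla^{[p^h]}$. Hence the smallest stable submodule $N$ containing $\Lambda_0$ contains $\Lambda_{p^{h+1}-1}$. It is spanned by the vectors
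$$\prod_{i\le h}\big(\nabla^{[p^i]}\big)^{b_i}e_l=\frac{j!}{\prod_i (p^i!)^{b_i}}\ \nabla^{[j]}e_l,\qquad j=\sum_i b_ip^i .$$
The integer on the right is divisible by $\prod b_i!$, so its $p$-adic valuation grows at least linearly in $j$. By condition (a) these vectors are bounded. Thus $N$ is a lattice.

Put $N_j=\Lambda_{jp^h-1}$. Since $w+1\le p$, we have
$$N_1\subset N_2\subset\dots\subset N_{w+1}\subset N.$$
Suppose that
$$N_j+\pi N=N_{j+1}+\pi N\quad\text{for some } j\le w.\tag{3.2}$$
By (3.1), this module is stable, so it equals $N$. Nakayama's lemma then gives $N_j=N$. Hence $N_w=N\supset\Lambda_{p^{h+1}-1}$, as required. It remains to verify (3.2).

In case (i), the image of $N_1$ in $N/\pi N$ is non-zero, since otherwise $\pi N$ would be a stable module containing $\Lambda_0$. The images of $N_1,\dots,N_{r+1}$ form a chain of $r+1$ non-zero subspaces of an $r$-dimensional space. Two consecutive ones must agree.

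In case (ii), take $s\in\mathbb F_q(C)$, so that $\sigma(t)-\sigma(s)=(t-s)^q$. By (2.3), we have $\nabla^{[b]}\varphi=\varphi\nabla^{[b/q]}$ if $q\mid b$, and $\nabla^{[b]}\varphi=0$ otherwise. In characteristic $p$, formula (2.1) shows that $N_1$ is preserved by $\nabla^{[b]}$ for $b<p^h$.

It follows that the lattice $N'$ spanned by $\varphi(N_1)$ is preserved by $\nabla^{[b]}$ for $b<qp^h$. In particular it is stable. It contains $\Lambda_0$ because $\Phi^{-1}$ is integral. Thus $N_1\subset N\subset N'$.

Comparing determinants, we see that $N'/N_1$ has length $d$. So two consecutive terms of the chain $N_1\subset\dots\subset N_{d+2}$ agree. $\square$

# Part II: Scalar points

## 4. Two leading terms

In this section we assume that the sequence $|G_j|$ is unbounded. Put
$$H_j=\Phi\,\sigma(G_j).$$
Since $|H_j|\ge|G_j|/|\Phi^{-1}|$, this sequence is also unbounded. For a large real number $R$, let $n(R)$ be the least $j$ with $|G_j|>R$, and let $n'(R)$ be the least $j$ with $|H_j|>R$. Both tend to infinity with $R$.

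**Lemma 4.1.** *The integers $n(R)$ and $n'(R)$ are jumps.*

*Proof.* Consider the lattices $\{v:|v|\le R\}$ and $\{v:|\Phi\sigma(v)|\le R\}$ in $K^r$. The integer $n(R)$ is the first $j$ for which $\Lambda_j$ is not contained in the first of them. The integer $n'(R)$ is the first $j$ for which $\Lambda_j$ is not contained in the second. $\square$

For a non-zero matrix $Z$ over $K$, let $\overline Z$ denote the reduction of $\pi^bZ$, where $b$ is chosen so that $|\pi^bZ|=1$. Under a change of basis and coordinate, $\Phi$ becomes $P^{-1}\Phi\,\sigma(P)$. Hence (2.2) gives
$$H'_j=\sigma\Big(\frac{ds}{ds'}\Big)^jP^{-1}H_j\,\sigma(P)+\sum_{i<j}P^{-1}H_i\,\sigma(Q_{ij}).$$
This formula and (2.2) show that $n=n(R)$ and $n'=n'(R)$ are independent of the choices. They also show that $\overline G_n$ and $\overline H_{n'}$ define non-zero rational sections of
$$\mathcal End(\mathcal M_k)\otimes\Omega^{\otimes n}\qquad\text{and}\qquad \mathcal Hom(F^*\mathcal M_k,\mathcal M_k)\otimes(F^*\Omega)^{\otimes n'}$$
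respectively, where $\Omega$ is the canonical bundle of $C_k$. Both sections are regular on $V$.

**Lemma 4.2.** *There is a constant $c$, independent of $R$, such that*
$$\sum_{x\in V(\mathbb F_q)}\operatorname{ord}_x\overline G_n\le n\chi+c,\qquad\sum_{x\in V(\mathbb F_q)}\operatorname{ord}_x\overline H_{n'}\le q\,n'\chi+c .$$

*Proof.* The degrees of the line subbundles of a fixed vector bundle are bounded above. So it suffices to show that, at each $z\notin V$, the two sections have poles of order at most $\delta_zn+O(1)$ and $q\delta_zn'+O(1)$. For $\overline G_n$ this is condition (b).

For $\overline H_{n'}$, use the coordinate and basis of condition (b). Multiplying by powers of $\pi$, we may replace $\Phi$ by a matrix of absolute value $1$, and $G_{n'}$ by a matrix $G$ of absolute value $1$. The entries of $G$ lie in $s^{-\nu}O_z$, with $\nu=\delta_zn'+O(1)$.

Fix $b$ with $|\pi|^b<|\Phi^{-1}|^{-1}$. Then $\Phi\,\sigma(G)\not\equiv0\bmod \pi^b$, so it suffices to bound the poles of this product modulo $\pi^b$.

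Let $\sigma_0$ be the lift of $F$ to $O_z$ with $\sigma_0(s)=s^q$. By Taylor's formula,
$$\sigma(G)\equiv\sum_{i<b}\sigma_0(\partial^{[i]}G)\,(\sigma(s)-s^q)^i \pmod{\pi^b}.$$
The entries of $\sigma_0(\partial^{[i]}G)$ lie in $s^{-q(\nu+i)}O_z$. Moreover $O_K/\pi^b=(O_z/\pi^b)[1/s]$, so $\Phi$ and $\sigma(s)$ have poles of fixed finite order modulo $\pi^b$. Hence $\Phi\,\sigma(G)$ has a pole of order at most $q\nu+O(1)$ modulo $\pi^b$.

Since $O_z\cap\pi O_K=\pi O_z$, the same bound holds for $\overline H_{n'}$. $\square$

## 5. The expansion at a scalar point

Let $x$ be a scalar point, and put $a=a_x$. We use a basis at $x$ and the coordinate of 2.3. The absolute value of an element of $O_x[1/\pi]$ is the maximum of the absolute values of the coefficients of its expansion in $s$.

Put $Y(s)=\varepsilon(s,0)\in\mathrm{GL}_r(L[[s]])$. The cocycle condition gives $\varepsilon(s,t)=Y(s)Y(t)^{-1}$. Setting $t=0$ in (2.3) gives
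$$\Phi(s)\,Y(\sigma(s))=a\,Y(s).\tag{5.1}$$

**Lemma 5.1.** *If the Frobenius module is not bounded and has a scalar point, then the sequence $|G_j|$ is unbounded.*

*Proof.* If the $|G_j|$ are bounded, then $Y(s)=\varepsilon(s,0)$ and $Y(s)^{-1}=\varepsilon(0,s)$ have bounded coefficients. By (5.1), we have $\Phi_n=a^n\,Y\sigma^n(Y)^{-1}$. So $|\Phi_n|\,|\Phi_n^{-1}|$ is bounded. $\square$

**Proposition 5.2.** *Suppose that $|G_j|$ is unbounded. Let $R=|\pi|^{-b}$ be large, and put $n=n(R)$ and $n'=n'(|a|R)$. Then*
$$\operatorname{ord}_x\overline G_n\ge n'\qquad\text{and}\qquad\operatorname{ord}_x\overline H_{n'}\ge n .$$

*Proof.* Multiply (5.1) on the right by $Y(t)^{-1}$. We obtain $\Phi(s)\,\varepsilon(\sigma(s),t)=a\,\varepsilon(s,t)$. With $u=t-s$ and $u'=t-\sigma(s)$, this is the identity
$$\sum_jG_j(s)\,u^j=\sum_j a^{-1}H_j(s)\,u'^j\tag{5.2}$$
of matrices over $L[[s,t]]$.

The difference $u'-u=s-\sigma(s)$ is $s$ times a unit of $O[[s]]$. Hence $O[[s,t]]=O[[u,u']]$. Reduce the coefficients of (5.2) modulo $\pi^{-b}O$, and expand the result as $\sum c_{ij}u^iu'^j$, where the $c_{ij}$ are matrices over $L/\pi^{-b}O$.

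The left side of (5.2) shows that $c_{ij}=0$ for $i<n$. It also shows that
$$G_n(s)\equiv\sum_jc_{nj}\,(s-\sigma(s))^j .$$
The right side shows that $c_{ij}=0$ for $j<n'$.

Therefore the coefficients of $1,s,\dots,s^{n'-1}$ in $G_n(s)$ have absolute value at most $R$. Since $|G_n|>R$, they vanish in $\overline G_n$. This is the first assertion. The second follows on exchanging the roles of $u$ and $u'$. $\square$

## 6. The main inequality

**Theorem 6.1.** *Suppose that the Frobenius module is not bounded and that its set $S$ of scalar points is non-empty. Let $w$ be as in Proposition 3.1, (i) or (ii). Then*
$$|S|\le w\,p^m\chi .$$

*Proof.* By Lemma 5.1, the results of section 4 apply. Take $n$ and $n'$ as in Proposition 5.2. By 2.3, they are the same for all $x\in S$. Lemma 4.2 and Proposition 5.2 give
$$|S|\,n'\le n\chi+c,\qquad |S|\,n\le q\,n'\chi+c.\tag{6.1}$$
As $R\to\infty$, both $n$ and $n'$ tend to infinity. In particular $\chi\ge0$.

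By Lemma 4.1 and Proposition 3.1, there are integers $h$ and $h'$ such that
$$p^h\le n<wp^h,\qquad p^{h'}\le n'<wp^{h'}.$$
If $h-h'\le m$, then $n/n'<wp^m$. If $h-h'\ge m+1$, then $qn'/n<wp^{f-m-1}\le wp^m$. In either case, one of the inequalities (6.1) yields
$$|S|\le wp^m\chi+\frac{c}{\min(n,n')}.$$
Now let $R\to\infty$. $\square$

# Part III: Towers

For a modular tower, let $S\subset U(\mathbb F_q)$ be the set of points whose Frobenius under $\rho$ is a scalar. These points split completely. Any other point of $U(\mathbb F_q)$ has no rational point above it in $C_i$ for large $i$. Since the inertia groups along $D$ are infinite, the number of points above $D$ is $o([C_i:C])$.

For $z\in D$, let $\mathfrak d_z\le\infty$ be the limit of the valuations of the differents of $C_i/C$ above $z$. Here a uniformizer of $C$ has valuation $1$. By the Hurwitz formula,
$$\alpha(C_\bullet)=\frac{2|S|}{\chi_\infty},\qquad \chi_\infty=2g-2+\sum_{z\in D}\mathfrak d_z\deg z\ >0.\tag{$*$}$$
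In proving Theorem 1.1 we may therefore assume that $S\ne\emptyset$ and $\chi_\infty<\infty$.

## 7. Isocrystals and abelian schemes

**7.1.** Let $L$ be a finite extension of $\mathbb Q_q$, and lift $D$ to a divisor $\mathcal D\subset\mathcal C$ which is étale over $O$. We use the following description of a logarithmic $F$-isocrystal on $(C,D)$. It is a vector bundle on $\mathcal C_L$ with a connection having logarithmic poles along $\mathcal D$. Over $U$, it is a convergent isocrystal, equipped with an isomorphism $F^*M\simeq M$.

*Proof of Theorem 1.3.* Let $y$ be a closed point at which $M$ is not isoclinic. Choose an affine open $V\subset U$ that contains $S$ and $y$. Extend the bundle to a vector bundle $\mathcal M$ on the regular surface $\mathcal C$.

Condition (a) of Definition 2.1 is the convergence of the isocrystal. Condition (b) holds with $\delta_z=0$ for $z\in U\setminus V$. It holds with $\delta_z=1$ for $z\in D$, because
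$$s^j\nabla^{[j]}=\binom{s\nabla^{[1]}}{j}$$
when $s$ is a local equation of $\mathcal D$. Thus $\chi=2g-2+\deg D$.

The Frobenius at $y$ has eigenvalues $\beta,\beta'$ with $|\beta|>|\beta'|$. Evaluating at the Teichmüller lift of $y$, we find that
$$|\Phi_{n\deg y}|\,|\Phi_{n\deg y}^{-1}|\ge|\beta/\beta'|^n .$$
So the module is not bounded, and Theorem 6.1 applies with $w=r$. $\square$

**7.2.** *Proof of Theorem 1.1, (i).* Since $\mathcal A$ is semistable, its Dieudonné crystal extends to a logarithmic $F$-crystal on $(C,D)$, by Kato and Trihan [KT, §4]. Extend scalars to a field $L$ containing all conjugates of $E$. We obtain a decomposition $\bigoplus_\tau M_\tau$ into logarithmic $F$-isocrystals of rank $r$, indexed by the embeddings $\tau:E\to L$.

For a closed point $y\in U$, let $\pi_y$ be the Frobenius endomorphism of $\mathcal A_y$. It is semisimple and commutes with $E$. The trace of an endomorphism of $\mathcal A_y$ is the same on the Tate modules and on the Dieudonné module. Apply this to $b\pi_y^n$ for all $b\in E$. It follows that there is one polynomial $P_y\in E[T]$ of degree $r$ which is the characteristic polynomial of $\pi_y$ on every $V_{\lambda'}(\mathcal A_y)$ with $\lambda'\nmid p$. Likewise $\tau(P_y)$ is its characteristic polynomial on the fiber of $M_\tau$.

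Let $x\in S$. Then $P_x=(T-a)^r$ with $a\in E$, and so $\pi_x=a$ by semisimplicity. Hence $x$ is a scalar point of every $M_\tau$.

We claim that some $M_\tau$ fails to be isoclinic at some point. Suppose not, and consider a ratio of two roots of some $P_y$. It is a unit at all finite places and has absolute value $1$ at all infinite places. So it is a root of unity. Its degree is at most $r^2[E:\mathbb Q]$, and hence its order is bounded independently of $y$.

By Chebotarev's theorem, $\Gamma$ then has finite exponent. A compact $\ell$-adic Lie group has a torsion-free open subgroup, so $\Gamma$ is finite. This contradicts $g(C_i)\to\infty$, and the claim follows.

The tower is tamely ramified, with infinite inertia along $D$. Therefore $\chi_\infty=2g-2+\deg D$. The assertion now follows from Theorem 1.3 and $(*)$. $\square$

## 8. Shtukas

We turn to case (S). Replacing $C$ by some $C_i$, we may assume that $g\ge1$. Choose an affine open $V\subset U$ containing $S$.

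**8.1.** For a place $v$ of $E$, let $O$ be the complete local ring of $X$ at $v$. Take $\mathcal C=C\times\operatorname{Spec}O$ and $\sigma=\mathrm{Frob}_q\times1$.

The two pullbacks of $\sigma^{n*}M$ are canonically identified modulo $(t-s)^{q^n}$. Transporting these identifications by $\varphi^n$ defines a stratification for which $\varphi$ is horizontal. Explicitly,
$$G_j=\Phi_n\,\partial^{[j]}(\Phi_n^{-1})\qquad\text{for } q^n>j.\tag{8.1}$$
Thus $|G_j|$ grows at most polynomially in $j$, and condition (a) holds.

In an algebraic basis, the entries of $G_j$ are rational functions on $C\times X$. Locally their poles lie only along $D\times X$ and $C\times(X\setminus X^\circ)$. So condition (b) holds with $\delta_z=0$ for $z\in U\setminus V$. The next lemma shows that it holds with $\delta_z=2\mathfrak d_z$ for $z\in D$.

**Lemma 8.1.** *For $z\in D$, the order of the pole of $G_j$ along $z\times X$ is at most $2\mathfrak d_z\,j+O(1)$.*

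*Proof.* The assertion is unaffected by a change of basis that is invertible at the generic point of $z\times X$. We use a basis of $\mathcal M$ near $z\times\lambda$. Let $K_0=\overline{\mathbb F}_q((s))$, with its $s$-adic absolute value $\|\ \|$.

We first prove an estimate for a non-trivial finite Galois extension $K_1/K_0$. Let $\mathfrak d$ be the valuation of its different. We claim that
$$\|\partial^{[j]}y\|\le\|y\|\,\|s\|^{-2\mathfrak d j}\qquad(y\in K_1).\tag{8.2}$$
Let $\varpi$ be a uniformizer of $K_1$, and write $s=\psi(\varpi)$ with $\psi$ a power series. Up to a unit, $\psi(\varpi+W)-s$ is the product of the factors $W-(\gamma\varpi-\varpi)$, for $\gamma$ in the Galois group.

Let $\beta$ be a smallest non-zero one among the differences $\gamma\varpi-\varpi$, and put $\theta=\beta\,\psi'(\varpi)$. Then $\|\theta\|\ge\|s\|^{2\mathfrak d}$, and
$$\psi(\varpi+\beta W)-s\ \in\ \theta\big(W+W^2O_{K_1}[[W]]\big).$$
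Inverting this series, and using $\|\beta\|\le\|\varpi\|$, we see that the Taylor series of $\varpi$ lies in $\varpi\cdot O_{K_1}[[u/\theta]]^\times$. Hence the Taylor series of $y$ lies in $y\cdot O_{K_1}[[u/\theta]]$. This proves (8.2).

Now fix a large $\nu$. By the definition of the Tate module, there is an invertible matrix $Y$ over $K_0^{\rm sep}\otimes_{\mathbb F_q}O_\lambda/\lambda^\nu$ with $\Phi\,\sigma(Y)=Y$. Its coefficients lie in the field $K_1$ cut out by $\rho \bmod\lambda^\nu$.

Extend $\|\ \|$ coefficientwise, using an $\mathbb F_q$-basis of $O_\lambda/\lambda^\nu$. Then
$$\|Y\|^{q-1}\le\|\Phi^{-1}\|,\qquad \|Y^{-1}\|^{q-1}\le\|\Phi\| ,$$
and the right sides are bounded independently of $\nu$. Since $\Phi_n=Y\sigma^n(Y)^{-1}$, formula (8.1) gives
$$G_j\equiv Y\,\partial^{[j]}(Y^{-1})\pmod{\lambda^\nu}.$$
By (8.2), it now suffices to show that $\mathfrak d\le\mathfrak d_z$ for every $\nu$.

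Near $z\times\lambda$, the determinant of $\Phi$ is a power of $s$ times a unit. Hence $\det\rho$ has order dividing $q-1$ on inertia. So the scalars in the image of inertia form a finite group of order prime to $p$.

It follows that, for large $i$, the compositum of $K_1$ with the local field of $C_i$ is tame over the latter. Thus $\mathfrak d\le\mathfrak d_z+1/e_i$, where $e_i$ is the ramification index of $C_i/C$ at $z$. Since $e_i\to\infty$, the lemma follows. $\square$

We have thus attached a Frobenius module to each place $v$. Since $g\ge1$, it satisfies $\chi\le2\chi_\infty$.

For a closed point $y\in U$, Lang's theorem shows that the Frobenius at $y$ under $\rho$ is conjugate, up to inversion, to the restriction of $\varphi^{\deg y}$ to $y$. The conjugation takes place over $\overline{\mathbb F}_q\,\widehat\otimes\, O_\lambda$. In particular, $S$ is the set of scalar points for every $v$.

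**Lemma 8.2.** *For some place $v$, the Frobenius module is not bounded.*

*Proof.* Suppose the contrary. Let $a\in E^\times$ be the Frobenius at a point of $S$. It is a unit on $X^\circ$. At every $v$ we have $|\Phi_n^{-1}|\ge|a|^{-n}$, so $a^{-n}\Phi_n$ is bounded. Hence there is an effective divisor $B$, supported on $X\setminus X^\circ$, such that the poles of all the maps $a^{-n}\varphi^n$ on $U\times X$ are bounded by $U\times B$.

For a closed point $y\in U$ of degree $n$, the map $a^{-n}\varphi^n$ therefore defines a section of
$$\big(\mathcal End(\mathcal M|_{y\times X})/\mathcal O\big)(B).$$
These bundles form a bounded family. So there is a $\nu$, independent of $y$, such that none of them has a non-zero section vanishing along $\nu\lambda$.

Consequently, a Frobenius element which is scalar modulo $\lambda^\nu$ is scalar. By Chebotarev's theorem, $\Gamma$ has a trivial open subgroup. Thus $\Gamma$ is finite, which is impossible. $\square$

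**8.2.** *Proof of Theorem 1.1, (ii).* Apply Theorem 6.1 at the place given by Lemma 8.2. It yields $|S|\le 2rp^m\chi_\infty$, and we conclude by $(*)$. $\square$

*Proof of Theorem 1.1, (iii).* Let the coefficient ring of the Drinfeld modules have constant field $\mathbb F_{q_0}\subset\mathbb F_q$, and put $f_0=[\mathbb F_q:\mathbb F_{q_0}]$. Then $f_0\le f$. The datum (S) consists of the motive of the family [An], with $\varphi=\tau^{f_0}$, over the coefficient curve extended to $\mathbb F_q$.

The motive of a Drinfeld module is pure. So the Frobenius modules at the places above $\infty$ are bounded, and the place $v$ of Lemma 8.2 is finite.

At a finite place, $\tau$ is integral and its cokernel has length at most $1$. Hence $\varphi$ is integral at $v$, with cokernel of length $d\le f_0$.

The dual motive defines the same tower, is again not bounded at $v$, and satisfies the hypothesis of Proposition 3.1, (ii). We may therefore apply Theorem 6.1 to it with $w=d+1\le f+1$. $\square$

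Corollary 1.2 follows, since $4wp^m<p^{m+1/2}-1$ as soon as $\sqrt p>4w+1$.

## 9. Examples

**9.1.** Let $q=p^2$, and let $C=X_1(N)$ with $N\ge5$ and $p\equiv-1\bmod N$. The supersingular points are rational, with Frobenius $-p$. Their number is
$$\tfrac12(p-1)(2g-2+\deg D).$$
Theorem 1.3 gives the upper bound $2p\,(2g-2+\deg D)$. So in this case the theorem is sharp up to an absolute constant.

**9.2.** Let $f=2m+1\ge3$. The curves of [BBGS] parametrize chains of isogenies between the Drinfeld modules
$$\phi_T=-\tau^f+x\tau^m+1 .$$
At $x=0$, the Frobenius $\tau^f=\phi_{1-T}$ is a scalar. The resulting bound (1.1) is at least $p^m-1$. By Theorem 1.1, (iii), no modular tower attached to Drinfeld modules, of any rank, has a limit exceeding (1.1) by more than the factor $8(f+1)$, whatever the value of $p$.

**9.3.** Let $f=1$. An abelian variety over $\mathbb F_p$ can have its Frobenius in $E$ when $p$ ramifies in $E$. For example, the Weil number $\sqrt p$ defines abelian surfaces with real multiplication by $E=\mathbb Q(\sqrt p)$. One might hope to obtain a limit of order $\sqrt p$ from a well-chosen curve through such points of a Hilbert modular surface. Here $r=2$, and Theorem 1.1, (i) shows that the limit never exceeds $4$.
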